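\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\un}{\mathds{1}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\An}{{\rm An}}
\newcommand{\M}{{\rm M}}
\newcommand{\HH}{{\rm H}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\rbs}{\overline{X}^{rbs}}
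\newcommand{\bb}{\overline{X}^{bb}}

\begin{document}

\title{The structure of the reductive Borel-Serre motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a non-compact congruence quotient of a symmetric space. We show that the cohomology of its reductive Borel-Serre compactification is the direct sum of the invariant differential forms and of a part of $\HH^*_c(X)$ cut out by an explicit inequality on Hecke eigenvalues. For hermitian $X$, this determines the mixed Hodge structure on that cohomology and its image in intersection cohomology.

We then lift the first summand to motives. The motivic cohomology of $X$ and that of the reductive Borel-Serre motive of Ayoub and Zucker become isomorphic on taking the homotopy limit over the parahoric levels at one prime. It follows that automorphic vector bundles have canonical Chern classes in the motivic cohomology of the reductive Borel-Serre motive, and that the motive of the compact dual is a direct factor of it in Voevodsky's category.
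\end{abstract}

\maketitle
\tableofcontents

\subsection*{Introduction}

Let $X=\Gamma\backslash D$ be a locally symmetric variety. Its reductive Borel-Serre compactification $\rbs$ is not algebraic. Nevertheless, Ayoub and Zucker \cite{AZ} found a motive $\M^{rbs}(X)$ whose Betti realization is $\HH^*(\rbs)$. It is built from the universal Artin motive $\EE$ mapping to $j_*\un_X$, where $j$ is the inclusion of $X$ in the Baily-Borel compactification $\bb$. Their theorem leaves open which motive this is, and what its cohomology contains beyond that of $X$. We address these questions for congruence subgroups $\Gamma$.

Section \ref{sec:coh} treats the cohomology, for any symmetric space. Let $I^*$ be the algebra of invariant forms on $D$, which is the cohomology of the compact dual $\check D$. We prove in Theorem \ref{thm:coh} that
\begin{equation}\label{eq:intro1}
\HH^*(\rbs,\C)\;\simeq\; I^*\oplus \HH^*_c(X,\C)_{\rm small}.
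\end{equation}
Here a system of Hecke eigenvalues at a good prime is called small if the real part of its Satake parameter lies in the interior of the convex hull of the Weyl orbit of $\rho$. Thus, apart from invariant forms, no class on $\rbs$ is visible on the boundary. The reason is that the Hecke operators, divided by their degrees, converge on $\HH^*(\rbs)$ to a projector onto $I^*$, whereas on the boundary no eigenvalue can decay in this way.

In the hermitian case, \eqref{eq:intro1} shows that the image of $\HH^*(\rbs)$ in ${\rm IH}^*(\bb)$ is spanned by compactly supported classes and Chern classes. By \cite{NV}, this image is the top weight quotient of $\HH^*(\rbs)$. It is asserted in \cite[Th.~1.1]{Ni} that the image is all of ${\rm IH}^*(\bb)$. This fails already for Picard modular surfaces (Example \ref{ex:picard}).

Section \ref{sec:motive} contains the main theorem, Theorem \ref{thm:main}. It gives canonical Chern classes for automorphic vector bundles in the motivic cohomology of $\M^{rbs}(X)$, and a decomposition
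\begin{equation}\label{eq:intro2}
\M^{rbs}(X)\;\simeq\;\M_{\rm coh}(\check D)\oplus \M_0(X)
\end{equation}
in Voevodsky's category which realizes \eqref{eq:intro1}. No moduli interpretation is used, so the exceptional domains are included.

These Chern classes have a history in cohomology. Mumford \cite{Mu} constructed them on toroidal compactifications, Zucker \cite{Zu} on $\rbs$, and Goresky and Pardon \cite{GP}, with complex coefficients, on $\bb$. Looijenga \cite{Lo2} showed that the last of these need not be rational. The work closest to ours is that of Nair \cite{Na2}, who studied the Chern classes on $\rbs$, and the summand $\HH^*(\check D)$ which they span, at the level of mixed realizations. Earlier, he had described $\HH^*(\rbs)$ by automorphic forms \cite{Na1}. To our knowledge, the identification of the complementary summand in \eqref{eq:intro1} is new, and so are the statements in Voevodsky's category.

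The Hecke projector that gives \eqref{eq:intro1} is not known to be idempotent on the motive, so \eqref{eq:intro2} needs another argument. We fix a prime $\ell$ and form the finite diagram $X_\bullet$ of the varieties of parahoric level at $\ell$, indexed by the faces of a chamber of the building. We show that over this diagram, $\EE$ and $j_*\un$ have the \emph{same} motivic cohomology. A vector bundle on $X_\bullet$ therefore has Chern classes on the compactification, with no choice to be made. For example, on a modular curve the first Chern class of the Hodge bundle is zero, because the discriminant $\Delta$ does not vanish. On the diagram it is not zero: the trivializations at the two ends of an edge differ by the unit $\Delta(\ell\tau)/\Delta(\tau)$, and this unit remembers the degree of the bundle on the compact curve.

The use of the building is modelled on the computation of the cohomology of $S$-arithmetic groups in \cite{BFG}. We combine it with the local Hecke operators of Looijenga \cite{Lo1} and Goresky, Harder and MacPherson \cite{GHM}, and with Wildeshaus's conservativity theorem for motives of abelian type \cite{Wi}. We do not construct the higher steps of the motivic weight filtration envisaged in \cite{AZ}. Two further limits of our results are stated in Remark \ref{rem:limits}.

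{\footnotesize
\subsubsection*{Notation and conventions}
We use the categories $\DA(-)$ of rational motives over schemes and diagrams of schemes, and the Betti realization $\An^*$, as in \cite{AZ}. Section numbers for \cite{AZ} refer to its arXiv version. The category $\DA(\C)$ is equivalent to Voevodsky's. For $f:Y\to{\rm Spec}(\C)$ we put $\M_{\rm coh}(Y)=f_*\un$. For a motive $M$ over a scheme or a diagram $Y$, we write $\HH^b(Y,M)=\hom(\un,M[b])$. Algebraic groups are written in boldface. Parabolic induction $\Ind$ is never normalized.}

\section{Smooth representations of a split $\ell$-adic group}\label{sec:reps}

In this section, $\bG$ is a split, semi-simple and simply connected group over $\Q_\ell$, and $G_\ell=\bG(\Q_\ell)$. We fix a split maximal torus, a Borel subgroup containing it, and a hyperspecial subgroup $U_0$ in good position. Let $\Lambda$ be the cocharacter lattice, $\Lambda^+$ the set of dominant cocharacters, $W$ the Weyl group and $\rho$ the half-sum of the positive roots.

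\subsection{Small characters}
The spherical Hecke algebra $\mathcal H$ has a basis given by the double cosets $T_\nu=U_0\nu(\ell)U_0$, for $\nu\in\Lambda^+$. Put $t_\nu=T_\nu/\deg T_\nu$. By the Satake isomorphism, a complex character $\chi$ of $\mathcal H$ corresponds to the $W$-orbit of a homomorphism $s:\Lambda\to\C^\times$. The degree character corresponds to $\lambda\mapsto\ell^{\langle\rho,\lambda\rangle}$.

\begin{definition}
The character $\chi$ is \emph{small} if $|s(w\lambda)|<\ell^{\langle\rho,\lambda\rangle}$ for all $w\in W$ and all non-zero $\lambda\in\Lambda^+$. For a finite-dimensional $\mathcal H$-module $V$, we denote by $V_{\rm small}$ the sum of the generalized eigenspaces of the small characters.
\end{definition}

The functor $V\mapsto V_{\rm small}$ is exact. The degree character is not small.

\begin{lemma}\label{lem:decay}
If $\chi(t_\nu)\to0$ as $\nu\to\infty$ in $\Lambda^+$, then $\chi$ is small.
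\end{lemma}

\begin{proof}
Let $V_\mu$ be the irreducible representation of the dual group with highest weight $\mu$, and ${\rm ch}_\mu$ its character. By the Lusztig-Kato formula (see \cite[\S4]{Gr}), ${\rm ch}_\mu$ is the Satake transform of $\sum_\nu c_{\mu\nu}T_\nu$, where $0\le c_{\mu\nu}\le\dim V_\mu$. Put $d_\mu=\sum_\nu c_{\mu\nu}\deg T_\nu$. This is the value of ${\rm ch}_\mu$ at the parameter of the degree character. Comparing $V_\mu$ with its highest weight line and with the Verma module, we get
$$\ell^{\langle\rho,\mu\rangle}\le d_\mu\le C\,\ell^{\langle\rho,\mu\rangle},$$
with $C$ independent of $\mu$.

Now ${\rm ch}_\mu(s)/d_\mu$ is a convex combination of the numbers $\chi(t_\nu)$. The coefficient of any fixed $\nu$ tends to $0$ as $\mu\to\infty$, since $\dim V_\mu$ grows polynomially. Hence ${\rm ch}_\mu(s)=o(\ell^{\langle\rho,\mu\rangle})$.

Fix a non-zero $\lambda\in\Lambda^+$. By Weyl's character formula, $\sum_{w}e^{w(n\lambda)}$ is a sum of at most $|W|$ terms $\pm{\rm ch}_\mu$, with $\mu-n\lambda$ bounded independently of $n$. Therefore
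$$\sum_{w\in W}\bigl(s(w\lambda)\,\ell^{-\langle\rho,\lambda\rangle}\bigr)^n\longrightarrow0\qquad(n\to\infty).$$
The power sums of finitely many complex numbers tend to $0$ only if all of these numbers have absolute value less than $1$.
\end{proof}

Let $\bP=\bL\bN$ be a proper standard parabolic subgroup, and let $\lambda\in\Lambda^+$ be a non-zero cocharacter which is central in $\bL$. Put $z=\lambda(\ell)$. For a smooth representation $\sigma$ of $\bL(\Q_\ell)$, we write $\Ind\,\sigma$ for its induction from $\bP(\Q_\ell)$ to $G_\ell$.

\begin{lemma}\label{lem:notsmall}
Let $\sigma$ be a complex representation on which $z$ acts trivially, and assume that $(\Ind\,\sigma)^{U_0}$ is finite-dimensional. Then no small character occurs in $(\Ind\,\sigma)^{U_0}$.
\end{lemma}

\begin{proof}
This space is the space of spherical vectors of $\sigma$, and $\mathcal H$ acts on it through the spherical Hecke algebra of $\bL(\Q_\ell)$. Since $\Ind\,\sigma$ is the normalized induction of $\sigma\otimes\delta_P^{-1/2}$, every character that occurs has a parameter $s$ with $s(\lambda)=\delta_P^{-1/2}(z)=\ell^{\langle\rho,\lambda\rangle}$.
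\end{proof}

\subsection{Cohomology and parahoric subgroups}
Here the representations are on $\Q$-vector spaces of arbitrary dimension. We put $\HH^a(G_\ell,V)={\rm Ext}^a(\Q,V)$, computed in the category of smooth representations.

Let $\mathcal J$ be the ordered set of non-empty faces of a closed chamber of the building containing the vertex of $U_0$. Let $U_F$ be the stabilizer of $F\in\mathcal J$. The chamber is a fundamental domain, and the cellular chains of the building form a projective resolution of $\Q$. Hence (cf.~\cite[Ch.~X]{BW})
\begin{equation}\label{eq:building}
\HH^*(G_\ell,V)=\HH^*\Bigl(\;\bigoplus_{\dim F=0}V^{U_F}\to\bigoplus_{\dim F=1}V^{U_F}\to\cdots\Bigr).
\end{equation}
In particular, $\HH^a(G_\ell,\Q)=0$ for $a>0$.

\begin{lemma}\label{lem:acyclic}
If $z-1$ is bijective on $\sigma$, then $\HH^*(G_\ell,\Ind\,\sigma)=0$.
\end{lemma}

\begin{proof}
Induction and its left adjoint, the Jacquet functor, are both exact. So the groups in question are the $\HH^*(\bL(\Q_\ell),\sigma)$. The central element $z$ acts on these in the same way through either variable of ${\rm Ext}$. Thus $z-1$ is both zero and bijective on them.
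\end{proof}

\section{Compactifications of locally symmetric spaces}\label{sec:compact}

We collect here the known facts that we need, and draw two simple consequences.

\subsection{Levels and Hecke operators}\label{sub:levels}
From now on, $\bG$ is a simply connected, $\Q$-simple and $\Q$-isotropic group, and $D$ is its symmetric space. Fix a faithful representation $\bG\subset\mathbf{GL}_m$ and an integer $N\ge3$. A \emph{level} is a compact open subgroup $K\subset\bG(\A_f)$ whose elements are congruent to $1$ modulo $N$ at the primes dividing $N$. Then $\Gamma=\bG(\Q)\cap K$ is neat, and by strong approximation
$$X_K=\bG(\Q)\backslash D\times\bG(\A_f)/K=\Gamma\backslash D.$$
If $g^{-1}K'g\subset K$, right translation by $g$ gives a map $X_{K'}\to X_K$. It is induced by an element of $\bG(\Q)$ acting on $D$, and it extends to the compactifications below. We omit $K$ from the notation when it is fixed.

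A prime $\ell\nmid N$ is \emph{good} for $K$ if $\bG$ splits over $\Q_\ell$ and $K=K^\ell U_0$ with $U_0$ hyperspecial. There are infinitely many good primes. Once $\ell$ and $K^\ell$ are fixed, we write $X_U=X_{K^\ell U}$ for any compact open $U\subset G_\ell$.

Let $\bP=\bL\bN$ be a proper parabolic $\Q$-subgroup with a Levi decomposition. Let $\lambda$ be a $\Q$-cocharacter of the center of $\bL$ whose weights on the Lie algebra of $\bN$ are positive. Let $Z$ be a space on which $\bP(\Q)$ acts through $\bL(\Q)$, with $\lambda(\ell)$ acting trivially. The space $\bP(\Q)\backslash Z\times\bG(\A_f)/K^\ell U$ maps to the finite set $\bP(\Q_\ell)\backslash G_\ell/U$. Its part over the trivial double coset is
$$Z_U=\bP(\Q)\big\backslash\, Z\times\bigl(\bG(\A_f^\ell)/K^\ell\bigr)\times\bigl(\bP(\Q_\ell)/U\cap\bP(\Q_\ell)\bigr).$$
The group $\bP(\Q_\ell)$ acts on the tower $(Z_U)_U$. The colimit over $U$ of the cohomology of the whole space is the space of sections of an equivariant sheaf on $\bP(\Q_\ell)\backslash G_\ell$. It is therefore induced from the stalk at the origin, which is the colimit of the cohomology of the $Z_U$. The same holds with coefficients that are compatible with the maps in the tower.

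Denote by $U_L$ the image of $U\cap\bP(\Q_\ell)$ in $\bL(\Q_\ell)$, and by $z$ the element $\lambda(\ell)$ viewed in $G_\ell$.

\begin{lemma}\label{lem:strata}
{\rm(a)} The set $Z_U$ depends only on $U_L$, and $\bN(\Q_\ell)$ acts trivially on the tower.

{\rm(b)} After replacing $\lambda$ by a positive multiple, which is independent of $U$, the following holds. For every $g\in\bG(\A_f^\ell)\times\bP(\Q_\ell)$, there is $\gamma\in\bN(\Q)\lambda(\ell)^{-1}$ such that $\gamma gz\in gK^\ell U$. In particular, $z$ acts trivially on the tower.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_s$ represent $\bP(\A_f^\ell)\backslash\bG(\A_f^\ell)/K^\ell$. Put $K_i=\bP(\A_f)\cap h_iK^\ell Uh_i^{-1}$, and let $K_{i,L}^\ell U_L$ be its image in $\bL(\A_f)$. The group $\bN(\Q)$ is dense in $\bN(\A_f)$ and acts trivially on $Z$. Hence
$$Z_U=\coprod_i\bL(\Q)\backslash Z\times\bL(\A_f)/K_{i,L}^\ell U_L,$$
which gives (a).

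Away from $\ell$, the rational point $\lambda(\ell)$ lies in a compact group. After multiplying $\lambda$, we may assume that it lies in every $K^\ell_{i,L}$. To prove (b), we may take $g=qh_i$ with $q\in\bP(\A_f)$. Then $q^{-1}\lambda(\ell)^{-1}qz\in\bN(\A_f)K_i$, and the density of $\bN(\Q)$ provides $\gamma$.
\end{proof}

\subsection{The reductive Borel-Serre compactification}\label{sub:rbs}
\emph{References for this subsection are \cite{GHM} and \cite{Zu}. Here $D$ need not be hermitian.}

For a parabolic $\Q$-subgroup $\bP$, let $D_P$ be the symmetric space of its Levi quotient modulo the $\Q$-split center. The union of the strata of $\rbs_K$ attached to the conjugates of $\bP$ is
$$\partial_PX_K=\bP(\Q)\backslash D_P\times\bG(\A_f)/K.$$
Let $J$ be the cotype of $\bP$, i.e., the set of simple $\Q$-roots occurring in its unipotent radical $\bN_P$. The parabolic subgroups $\bP'\supset\bP$ correspond to the subsets $J'\subset J$. A point of the stratum of $\bP$ has a basis of neighborhoods of the form
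\begin{equation}\label{eq:nbhd}
B\times\Bigl((\Gamma\cap\bN_P(\R))\backslash\bN_P(\R)\times(t,\infty]^J\Bigr)\big/\sim.
\end{equation}
Here $B$ is a ball in $D_P$. Over a point of $(t,\infty]^J$ whose infinite coordinates are those in $J'$, one divides by $\bN_{P'}(\R)$.

Let $\mathcal A^*_{(p)}$ be the complex of sheaves on $\rbs$ formed by the forms $\omega$ on $X$ such that $\omega$ and $d\omega$ are $L^p$ locally on $\rbs$. We use the following theorem of Zucker \cite[Th.~1]{Zu}, in the local form in which it is proved.

\begin{theorem}\label{thm:zucker}
For all sufficiently large finite $p$, the complex $\mathcal A^*_{(p)}$ is a fine resolution of the constant sheaf $\C$. In particular, $\HH^*(\rbs,\C)$ is the $L^p$-cohomology of $X$.
\end{theorem}

This identification commutes with pullback along the maps of \S\ref{sub:levels}, hence with Hecke operators. The cup product is computed by the wedge product $\mathcal A^*_{(2p)}\times\mathcal A^*_{(2p)}\to\mathcal A^*_{(p)}$. By de Rham regularization \cite{GKS}, one gets the same $L^p$-cohomology from smooth forms and from measurable forms.

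\subsection{The Baily-Borel compactification and the motive $\EE$}\label{sub:bb}
Assume now that $D$ is hermitian. Number the simple $\Q$-roots $1,\dots,r$ as in \cite[\S3.3]{AZ}. The projective variety $\bb$ has smooth strata $X^0=X,X^1,\dots,X^r$, where $X^k$ is attached to the maximal parabolic subgroups of cotype $\{k\}$. The union $X^{\le k}=X^0\cup\dots\cup X^k$ is open. The proper map $p:\rbs\to\bb$ sends the strata of cotype $J$ to $X^{\max J}$.

Let $\omega^0$ be the right adjoint to the inclusion of Artin motives in cohomological motives, and put $\EE=\omega^0j_*\un_X$. Its direct image to ${\rm Spec}(\C)$ is $\M^{rbs}(X)$. We use the following results of \cite{AZ}.
\begin{enumerate}
\item[\textbf{E1)}] $\EE$ is a compact commutative algebra which restricts to $\un$ on $X$. For a resolution $e:Y\to\bb$, there is a morphism of algebras $\EE\to e_*\un_Y$. If $K'$ is normal in $K$, then $\EE_K$ is the $K/K'$-invariant part of the direct image of $\EE_{K'}$ (\S\S2.2, 2.3).
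\item[\textbf{E2)}] The functor $\omega^0$ exists over diagrams of schemes, and is computed objectwise (\S2.4).
\item[\textbf{E3)}] There is an isomorphism of algebras $\An^*\EE\simeq{\rm R}p_*\Q$, compatible with the maps of \S\ref{sub:levels} (Th.~4.1).
\item[\textbf{E4)}] $\EE$ is a finite homotopy limit of direct images of unit motives from schemes whose components are quotients by finite groups of closed toroidal strata (\S\S2.5, 4.2.1).
\end{enumerate}
In \textbf{E4)}, a \emph{closed toroidal stratum} is the closure of a stratum in a smooth projective toroidal compactification, with simple normal crossing boundary, of a neat arithmetic cover of a component of some $X^k$.

We say that a compact motive over a complex variety is \emph{pointwise of abelian type} if its restriction to every closed point lies in the thick subcategory of $\DA(\C)$ generated by the Tate twists of the motives of abelian varieties.

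\begin{lemma}\label{lem:abelian}
{\rm(a)} Let $j_k:X^{\le k}\hookrightarrow\bb$ be the inclusion. The motives $j_{k*}j_k^*\EE$ are pointwise of abelian type.

{\rm(b)} A morphism between motives that are pointwise of abelian type is invertible if its Betti realization is invertible.
\end{lemma}

\begin{proof}
(a) Let $\mathcal T$ be the thick subcategory generated by the Tate twists of the motives $f_*\un_T$, where $f:T\to\bb$ is a closed toroidal stratum. It contains $\EE$ by \textbf{E4)}. The open set $f^{-1}(X^{\le k})$ is a union of strata of a simple normal crossing stratification of $T$. So localization and purity show that $\mathcal T$ is stable under $j_{k*}j_k^*$.

By proper base change, the restriction of $f_*\un_T$ to a closed point $x$ is the motive of $f^{-1}(x)$. This fiber is a finite union of locally closed pieces, each of which is a torsor under a split torus over an abelian variety (see \cite[\S3.4]{AZ}). The motive with compact support of such a piece is built from Tate twists of the motive of the abelian variety.

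(b) Let $M$ be the cone. The Betti realization is conservative on motives of abelian type over $\C$ by \cite[Th.~1.12]{Wi}.\footnote{That theorem is stated for Huber's realization. Its proof applies to any realization that lifts to mixed Hodge structures and extends the usual one on Chow motives. This is the case for $\An^*$, which factors through Nori motives \cite{CG}.} So $M$ vanishes at every closed point. Now $M$ comes from a compact motive $M'$ over a variety $Y'$ defined over a countable subfield of $\C$. Every point of the scheme $Y'$ is the image of a $\C$-point. Extension of the base field is conservative on rational motives, so $M'$ vanishes at all points of $Y'$. By continuity and localization, $M'=0$.
\end{proof}

\section{The cohomology of the reductive Borel-Serre compactification}\label{sec:coh}

In this section, $D$ need not be hermitian. Let $I^*$ be the algebra of $\bG(\R)$-invariant complex forms on $D$. Its elements are closed and bounded. As $X$ has finite volume, they define classes in $\HH^*(\rbs,\C)$ by Theorem \ref{thm:zucker}.

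\begin{theorem}\label{thm:coh}
Let $K$ be a level. The map $I^*\to\HH^*(\rbs,\C)$ is injective. There is a decomposition
$$\HH^*(\rbs,\C)=I^*\oplus\HH^*_0,$$
defined over $\Q$ and compatible with the maps of \S\ref{sub:levels}, such that the following holds for every good prime $\ell$.
\begin{enumerate}
\item[(a)] As $\nu\to\infty$, the operators $t_\nu$ converge to the projector with image $I^*$ and kernel $\HH^*_0$.
\item[(b)] We have $\HH^*_0=\HH^*(\rbs,\C)_{\rm small}$, and extension by zero induces an isomorphism
$$\HH^*_c(X,\C)_{\rm small}\overset{\sim}{\longrightarrow}\HH^*_0.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $p$ as in Theorem \ref{thm:zucker}, and let $p'$ be the conjugate exponent.

\smallskip\noindent\underbar{Step 1:}
Suppose that $\omega\in I^*$ equals $d\beta$, with $\beta$ in $L^p$. The form $\eta=*\bar\omega$ is invariant, hence closed and bounded. So $\beta\wedge\eta$ and its differential $\omega\wedge\eta$ are integrable. As $X$ is complete, Stokes' formula in Gaffney's form gives $\int_X\omega\wedge\eta=0$. Thus $\omega=0$, which proves the injectivity.

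\smallskip\noindent\underbar{Step 2:}
We view forms on $X$ as vector-valued functions on $\bG(\Q)\backslash\bG(\A)$, which we equip with its invariant probability measure. The mean value of an $L^p$ form $\omega$ is an invariant form ${\rm Av}(\omega)$. We claim that $t_\nu\omega$ converges weakly in $L^p$ to ${\rm Av}(\omega)$.

Let $f$ and $f'$ be bounded $U_0$-invariant functions. Then $\langle t_\nu f,f'\rangle$ is the value at $\nu(\ell)$ of a matrix coefficient of $G_\ell$ acting on $L^2(\bG(\Q)\backslash\bG(\A))$. By strong approximation, only the constants are fixed by a simple factor of $G_\ell$. The Howe-Moore theorem \cite{HM} therefore shows that $\langle t_\nu f,f'\rangle$ tends to the product of the mean values. The $t_\nu$ are contractions on $L^p$, and bounded functions are dense in $L^p$ and in $L^{p'}$. The claim follows.

The closed $L^p$ forms make up a Banach space. The exact ones are the image of a closed operator, and they have finite codimension by Theorem \ref{thm:zucker}. So they form a closed subspace. The map to cohomology is therefore continuous, with finite-dimensional target, and we get
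$$t_\nu[\omega]\longrightarrow[{\rm Av}(\omega)]$$
for every closed $\omega$. The limit operator is a projector onto $I^*$. It is independent of $\ell$ and commutes with pullbacks. We define $\HH^*_0$ to be its kernel, so that (a) holds. The subspace $I^*$ is the common kernel of the operators $t_\nu-1$, and $\HH^*_0$ is the sum of their images. Hence both are defined over $\Q$.

\smallskip\noindent\underbar{Step 3:}
By (a) and Lemma \ref{lem:decay}, every character of $\mathcal H$ occurring in $\HH^*_0$ is small. On $I^*$, the algebra $\mathcal H$ acts by the degree character. This gives the first assertion of (b).

Let $\bP$ be a proper parabolic $\Q$-subgroup. Over $\Q_\ell$, it is $U_0$-conjugate to a standard one. We apply \S\ref{sub:levels} with $Z=D_P$. By Lemma \ref{lem:strata},
$$\HH^*_c(\partial_PX,\C)=(\Ind\,\sigma)^{U_0},$$
where $\sigma={\rm colim}_U\,\HH^*_c(Z_U,\C)$ is a representation of $\bL(\Q_\ell)$ on which $z$ acts trivially. By Lemma \ref{lem:notsmall}, no small character occurs in this space. The boundary $\partial\rbs$ has a Hecke-stable filtration whose pieces are the $\partial_PX$. Hence $\HH^*(\partial\rbs,\C)_{\rm small}=0$. Taking small parts in the exact sequence
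$$\HH^{b-1}(\partial\rbs)\to\HH^b_c(X)\to\HH^b(\rbs)\to\HH^b(\partial\rbs)$$
finishes the proof.
\end{proof}

The proof shows that a character occurring in $\HH^*_c(X,\C)$ is small if and only if it occurs in $\HH^*_0$. So $\HH^*_c(X,\C)_{\rm small}$ is also defined over $\Q$.

For hermitian $D$, recall that the map $\HH^*_c(X)\to\HH^*(X)$ factors naturally through $\HH^*(\rbs)\to{\rm IH}^*(\bb)$ (see \cite{GHM,NV}). Theorem \ref{thm:coh} gives at once:

\begin{corollary}\label{cor:image}
The image of $\HH^*(\rbs,\C)$ in $\HH^*(\partial\rbs,\C)$ is the image of $I^*$. Its image in $\HH^*(X,\C)$ is the sum of the images of $I^*$ and of $\HH^*_c(X,\C)$. If $D$ is hermitian, the same is true of its image in ${\rm IH}^*(\bb,\C)$.
\end{corollary}

\begin{example}\label{ex:picard}
The map $\HH^*(\rbs)\to{\rm IH}^*(\bb)$ need not be surjective for an arithmetic quotient. Let $E=\C/\Z[e^{2\pi i/3}]$. Blow up $E\times E$ at the origin, and remove the proper transforms of four suitable elliptic subgroups. The result is a ball quotient \cite{Hi}, and its fundamental group is arithmetic \cite{Ho}.

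Take a class in $\HH^1(E\times E)$ which is non-zero on one of the four curves. It is then non-zero on the link of the corresponding cusp, a circle bundle over that curve. This remains true on a neat finite cover $X$. Here $\rbs=\bb$ is obtained by adding a point at each cusp, so the class does not come from $\HH^1(\rbs)$. But ${\rm IH}^1(\bb)=\HH^1(X)$, since $\bb$ is a normal surface.

Thus \cite[Th.~1.1]{Ni} does not hold as stated. Its proof uses that every $L^2$ harmonic form is $L^p$ for large $p$. By Theorem \ref{thm:zucker}, this fails for the harmonic representative of our class.
\end{example}

\section{Application to the reductive Borel-Serre motive}\label{sec:motive}

\subsection{The Main Theorem: statement and complements}
Assume that $D$ is hermitian, of complex dimension $n$. Let $\mathbf H$ be the complexification of a maximal compact subgroup of $\bG(\R)$. The varieties $X_K$ carry algebraic principal $\mathbf H$-bundles, compatibly with the maps of \S\ref{sub:levels}. The associated vector bundles are the completely reducible automorphic vector bundles \cite{Mu}.

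Let $R^*={\rm CH}^*(B\mathbf H)_\Q$ be the ring of characteristic classes of $\mathbf H$-bundles. The Chern-Weil homomorphism of the invariant connection,
$${\rm cw}:R^i\otimes\C\to I^{2i},$$
is surjective, and $I^*$ vanishes in odd degrees. Up to normalization, ${\rm cw}$ is the characteristic homomorphism onto $\HH^*(\check D,\C)$.

For a good prime $\ell$, the levels $K^\ell U_F$, with $F\in\mathcal J$, give finite diagrams of schemes $X_\bullet\subset\bb_\bullet$. By \textbf{E2)}, we have a motive $\EE$ over $\bb_\bullet$.

\begin{theorem}\label{thm:main}
Let $K$ be a level, and $X=X_K$.
\begin{enumerate}
\item[(a)] For every good prime $\ell$, restriction induces isomorphisms
$$\HH^b(\bb_\bullet,\EE(i))\overset{\sim}{\longrightarrow}\HH^b(X_\bullet,\un(i))\qquad(b,i\in\Z).$$
\item[(b)] There is a canonical homomorphism of graded rings
$$c:R^*\longrightarrow\bigoplus_i\hom_{\DA(\C)}\bigl(\un,\M^{rbs}(X)(i)[2i]\bigr)$$
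which lifts the characteristic classes in ${\rm CH}^*(X)_\Q$. It is compatible with the maps of \S\ref{sub:levels}. Its Betti realization has the same kernel as ${\rm cw}$, and the image of this realization spans $I^*$.
\item[(c)] There is a decomposition
$$\M^{rbs}(X)\simeq\M_{\rm coh}(\check D)\oplus\M_0(X)$$
in $\DA(\C)$ whose Betti realization is the decomposition of {\rm Theorem \ref{thm:coh}}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:mhs}
For the mixed Hodge structure defined by $\M^{rbs}(X)$, there is an isomorphism of mixed Hodge structures
$$\HH^b(\rbs,\Q)\simeq\HH^b(\check D,\Q)\oplus\HH^b_c(X,\Q)_{\rm small}.$$
\end{corollary}

\begin{proof}
Hecke operators are algebraic correspondences, so the small part is a direct factor of the mixed Hodge structure $\HH^b_c(X,\Q)$. The morphism $j_!\un\to\EE$ maps it to the realization of $\M_0(X)$. This map is bijective by Theorem \ref{thm:coh}, (b).
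\end{proof}

\begin{remark}
Consequently, there is only one mixed Hodge structure on $\HH^*(\rbs,\Q)$ for which the map from $\HH^*_c(X,\Q)$ is a morphism and each $I^{2i}$ is a substructure of type $(i,i)$. This reduces the comparison of constructions raised in the introduction of \cite{AZ} to these two properties.
\end{remark}

\begin{remark}\label{rem:limits}
We do not prove that $\M_0(X)$ is a direct factor of the motive with compact support of $X$. We only prove this after realization. Nor do we prove that $c$ itself vanishes on the kernel of ${\rm cw}$. That would imply the conjecture of Esnault and Harris \cite{EH} on the Chern classes of flat automorphic bundles on $X$.
\end{remark}

\subsection{Proof of the Main Theorem}

\subsubsection{Setting the stage}
Fix $\ell$ and $K^\ell$. Let $\mathcal K$ be the category whose objects are the compact open subgroups $U\subset G_\ell$, and whose arrows $U'\to U$ are the cosets $gU$ with $g^{-1}U'g\subset U$. We work over the diagram of schemes $(\bb_U)_{U\in\mathcal K}$, which contains $\bb_\bullet$.

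For a motive $M$ over this diagram, put
$$V^b(M)={\rm colim}_U\,\HH^b(\bb_U,M_U),$$
the colimit being taken along inclusions. This is a smooth representation of $G_\ell$. We say that $M$ \emph{satisfies descent} if $\HH^b(\bb_U,M_U)=V^b(M)^U$ for all $b$ and $U$. Since taking $U$-invariants is exact, this property passes to cones. If it holds, then by \eqref{eq:building} the spectral sequence of the homotopy limit over $\mathcal J$ reads
\begin{equation}\label{eq:ss}
E_2^{a,b}=\HH^a(G_\ell,V^b(M))\;\Longrightarrow\;\HH^{a+b}(\bb_\bullet,M).
\end{equation}

Put $F_k=j_{k*}j_k^*\EE$. There are morphisms
$$\EE=F_r\to F_{r-1}\to\dots\to F_0=j_*\un.$$
Let $C_k$ be the cone of $F_k\to F_{k-1}$, taken over the whole diagram. By \textbf{E1)}, the motives $F_k(i)$ satisfy descent. Hence so do the $C_k(i)$. In view of \eqref{eq:ss}, part (a) of the theorem follows from the next proposition.

\begin{proposition}\label{prop:vanishing}
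For $1\le k\le r$ and all $b$ and $i$, we have $\HH^*(G_\ell,V^b(C_k(i)))=0$.
\end{proposition}

Fix $k$, and let $\bQ=\bL\bN$ be a maximal parabolic $\Q$-subgroup of cotype $\{k\}$. The motive $C_k$ is the direct image of its restriction to $X^{\le k}$, and this restriction is supported on $X^k$. We apply \S\ref{sub:levels} to $\bQ$, taking for $Z$ its hermitian boundary component. Let $Y_U=Z_U$ be the resulting open and closed subscheme of $X^k_U$, and let $C_U$ be the restriction of $C_k$ to $Y_U$. Then $V^b(C_k(i))$ is induced from the representation
$$\sigma={\rm colim}_U\,\HH^b(Y_U,C_U(i))$$
of $\bQ(\Q_\ell)$. The transition maps in this colimit are injective, by descent. The motives $C_U$ are pointwise of abelian type by Lemma \ref{lem:abelian}, (a).

Choose $\lambda$ and $z=\lambda(\ell)$ as in Lemma \ref{lem:strata}, (b). That lemma applies to $Y_U$. It also applies to $p^{-1}(Y_U)$, for which $Z$ is the union of the $D_P$ over the $\bP\subset\bQ$ whose cotype has largest element $k$.

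\subsubsection{The local Hecke operator}
The subgroups $U$ with an Iwahori factorization with respect to $\bQ=\bL\bN$ are cofinal. For such a $U$, put $U^z=U\cap zUz^{-1}$. Then $U^z_L=U_L$, and there are two arrows $1,z:U^z\to U$. By Lemma \ref{lem:strata}, they induce the same map $Y_{U^z}\to Y_U$.

\begin{lemma}\label{lem:local}
{\rm(a)} Let $U'\subset U$ be any compact open subgroups with $U'_L=U_L$. Then $Y_{U'}\to Y_U$ is an isomorphism, and so is the morphism $C_U\to C_{U'}$ over it.

{\rm(b)} Assume that $U$ has an Iwahori factorization. Let $h=(1^*)^{-1}z^*$, an endomorphism of $C_U$. Then $h-1$ is invertible.
\end{lemma}

\begin{proof}
The map $Y_{U'}\to Y_U$ is finite, and it is bijective by Lemma \ref{lem:strata}. As both varieties are smooth, it is an isomorphism. Likewise, $p^{-1}(Y_{U'})\to p^{-1}(Y_U)$ is a proper bijection, hence a homeomorphism. By Lemma \ref{lem:abelian}, (b), it remains to check the assertions on the stalks of the Betti realizations.

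\smallskip\noindent\underbar{Step 1:}
Let $x\in Y_U(\C)$, and let $u$ be the inclusion of $p^{-1}(X^{\le k-1})$ in $p^{-1}(X^{\le k})$. The Betti realization commutes with direct images of compact motives. By \textbf{E3)} and proper base change, there is a long exact sequence
\begin{equation}\label{eq:stalk}
\cdots\to\HH^b(p^{-1}(x),\Q)\to\HH^b(p^{-1}(x),{\rm R}u_*\Q)\to\HH^b\bigl((\An^*C_U)_x\bigr)\to\cdots,
\end{equation}
which is compatible with the arrows of $\mathcal K$.

We compute the stalks of ${\rm R}u_*\Q$. A point $y\in p^{-1}(x)$ lies on the stratum of some $\bP\subset\bQ$ whose cotype $J$ has largest element $k$. Let $\mathbf R\supset\bP$ be the parabolic subgroup of cotype $J-\{k\}$. In the neighborhood \eqref{eq:nbhd} of $y$, the source of $u$ is the locus where the $k$-th coordinate is finite. Let the other coordinates increase to $\infty$. This homotopy respects the relation $\sim$, and it retracts the locus onto its intersection with the stratum of $\mathbf R$. That intersection is the product of a contractible space and a compact quotient of $(\bN_P/\bN_R)(\R)$. By Nomizu's theorem,
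\begin{equation}\label{eq:nomizu}
({\rm R}^mu_*\Q)_y\simeq\HH^m(\mathfrak n_P/\mathfrak n_R,\Q),
\end{equation}
where the right-hand side is Lie algebra cohomology.

This does not depend on the level. So, in the situation of (a), the first two terms of \eqref{eq:stalk} are the same for $U$ and for $U'$. This proves (a).

\smallskip\noindent\underbar{Step 2:}
Choose $g\in\bG(\A_f^\ell)\times\bQ(\Q_\ell)$ such that $y$ is the class of a point of $D_P\times\{g\}$. We uniformize both $X_{U^z}$ and $X_U$ by $D\times\{g\}$. In these coordinates, the arrow $1$ is the identity of $D$. By Lemma \ref{lem:strata}, (b), the arrow $z$ is given by an element $\gamma\in\bN(\Q)\lambda(\ell)^{-1}$.

The element $\gamma$ belongs to $\bP(\Q)$ and acts trivially on $D_P$. It acts on \eqref{eq:nomizu} through the adjoint action, and its unipotent factor acts trivially. Every root of $\mathfrak n_P/\mathfrak n_R$ involves the $k$-th simple root, so it pairs positively with $\lambda$. For $m>0$, the eigenvalues of $\gamma$ on \eqref{eq:nomizu} are therefore powers $\ell^e$ with $e\ne0$.

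The operator $(1^*)^{-1}z^*$ is thus an endomorphism of the restriction of ${\rm R}u_*\Q$ to $p^{-1}(x)$. It is the identity on ${\rm R}^0u_*\Q=\Q$, and its difference with the identity is invertible on $\tau_{>0}{\rm R}u_*\Q$. It follows that the first map in \eqref{eq:stalk} is injective for all $b$, and that $h-1$ is bijective on its cokernel. This cokernel is $\HH^b((\An^*C_U)_x)$, which proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
We first show that $\bN(\Q_\ell)$ acts trivially on $\sigma$. An element $v\in\bN(\Q_\ell)$ lies in a compact subgroup of $G_\ell$, so it normalizes arbitrarily small compact open subgroups $U'$. Let $U$ be the compact open subgroup generated by $U'$ and $v$. Then $U_L=U'_L$. By Lemma \ref{lem:local}, (a), every element of $\sigma$ that comes from level $U'$ comes from level $U$. It is therefore fixed by $v$.

So $\sigma$ is a representation of $\bL(\Q_\ell)$. If $U$ has an Iwahori factorization, then $z$ preserves the subspace $\HH^b(Y_U,C_U(i))$ of $\sigma$, and it acts there by $h$. By Lemma \ref{lem:local}, (b), $z-1$ is bijective on $\sigma$. We conclude by Lemma \ref{lem:acyclic}.
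\end{proof}

This proves Theorem \ref{thm:main}, (a). The same argument applies to ${\rm R}p_*\Q$ in place of $\EE$, and it then needs neither \textbf{E3)} nor Lemma \ref{lem:abelian}. It gives an isomorphism of singular cohomology groups
\begin{equation}\label{eq:top}
\HH^*(\rbs_\bullet,\Q)\overset{\sim}{\longrightarrow}\HH^*(X_\bullet,\Q).
\end{equation}

\subsubsection{The Chern classes}
We now prove (b), in three parts.

\smallskip\noindent\underbar{Part A:}
The principal $\mathbf H$-bundles on the $X_{U_F}$ are compatible. They define a morphism from the homotopy colimit of $X_\bullet$ to $B\mathbf H$, and hence a homomorphism of rings
$$R^i\to\HH^{2i}(X_\bullet,\un(i)).$$
By (a), it lifts uniquely to a homomorphism of rings
$$c_\bullet:R^i\to\HH^{2i}(\bb_\bullet,\EE(i)).$$
By uniqueness, $c_\bullet$ is compatible with changes of level and with translations away from $\ell$. We define $c$ by restricting $c_\bullet$ to the vertex $U_0$. It does not depend on the chamber, because $U_0$ permutes transitively the chambers containing its vertex.

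Let $\ell'$ be a second good prime, and let $\mathcal J'$ be the corresponding ordered set. Part (a) holds for each parahoric level at $\ell'$, so it holds over $\mathcal J\times\mathcal J'$. The unique lift over this diagram restricts to the lifts defined with $\ell$ and with $\ell'$. Hence $c$ is independent of $\ell$.

Finally, consider a map $X_{K'}\to X_K$ given by $g\in\bG(\A_f)$. We can choose $\ell$ good for both levels, with the same $U_0$, and such that $g_\ell\in U_0$. This shows that $c$ is compatible with the map.

\smallskip\noindent\underbar{Part B:}
Let $\theta:R^i\otimes\C\to\HH^{2i}(\rbs,\C)$ be the Betti realization of $c$. By Part A and \textbf{E3)}, the Hecke operators act on its image by their degrees. By Theorem \ref{thm:coh}, (a), this image lies in $I^{2i}$. Since ${\rm cw}$ is surjective, a count of dimensions reduces us to proving that
$$\ker\theta\subset\ker{\rm cw}.$$

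Let $\varphi\in\ker\theta$, and consider the class $\xi=\An^*c_\bullet(\varphi)$ in the hypercohomology of $\An^*\EE$ over the diagram. By \textbf{E3)}, the analogue of \eqref{eq:ss} for this hypercohomology has
$$E_2^{a,b}=\HH^a\bigl(G_\ell,\,{\rm colim}_U\,\HH^b(\rbs_U,\C)\bigr).$$
The image of $\xi$ in $E_2^{0,2i}$ is $\theta(\varphi)$, which is zero.

The spectral sequence is functorial in the level at $\ell'$, so the Hecke algebra at $\ell'$ acts on it. The invariant forms contribute nothing to $E_2^{a,b}$ for $a>0$, because $\HH^a(G_\ell,\C)=0$. By Theorem \ref{thm:coh}, (b), applied at $\ell'$ to the levels $K^\ell U_F$, only small characters occur in these terms. But the Hecke algebra at $\ell'$ acts on $\xi$ by the degree character. Therefore $\xi=0$. In particular, the topological characteristic class $\varphi$ vanishes in $\HH^{2i}(X_\bullet,\C)$.

\smallskip\noindent\underbar{Part C:}
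The invariant connections are compatible with the maps in $X_\bullet$. So that characteristic class is represented by the cocycle with value ${\rm cw}(\varphi)$ at every vertex. This is also a cocycle in the total complex of $L^p$ forms over $\mathcal J$, and as such it defines a class in $\HH^{2i}(\rbs_\bullet,\C)$. By \eqref{eq:top}, this class is zero. Restricting it to a vertex and using the injectivity in Theorem \ref{thm:coh}, we get ${\rm cw}(\varphi)=0$. This proves (b).

\subsubsection{End of the proof}
Let $e:Y\to\bb$ be a resolution which is an isomorphism over $X$. From \textbf{E1)}, we get a trace map
$${\rm tr}:\M^{rbs}(X)\to\M_{\rm coh}(Y)\to\un(-n)[-2n].$$
The boundary of $\rbs$ has real codimension at least $2$, so $\HH^{2n}(\rbs,\C)=\HH^{2n}_c(X,\C)$. This line is $I^{2n}$, and the realization of ${\rm tr}$ does not vanish on it. The algebra $I^*\simeq\HH^*(\check D,\C)$ satisfies Poincar\'e duality.

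By (b), we can therefore choose elements $\varphi_m\in R^{d_m}$ and $\psi_m\in R^{n-d_m}$ whose images under $\theta$ are dual bases of $I^*$ for the pairing defined by ${\rm tr}$. Put
$$T=\bigoplus_m\un(-d_m)[-2d_m].$$
As $\check D$ is cellular, $T$ is isomorphic to $\M_{\rm coh}(\check D)$. The classes $c(\varphi_m)$ define a morphism $\alpha:T\to\M^{rbs}(X)$. Multiplication by the classes $c(\psi_m)$, followed by ${\rm tr}$, defines a morphism $\beta:\M^{rbs}(X)\to T$.

The entries of $\beta\alpha$ lie in the rational Chow groups of a point. These vanish outside codimension $0$, and in codimension $0$ they are detected by the Betti realization. Hence $\beta\alpha={\rm id}_T$, and $\M^{rbs}(X)=T\oplus\M_0(X)$ with $\M_0(X)=\ker\beta$.

The realization of $T$ is $I^*$, and that of $\M_0(X)$ is the orthogonal complement of $I^*$. The operators $t_\nu$ commute with multiplication by invariant forms. So $I^*\cdot\HH^*_0\subset\HH^*_0$ by Theorem \ref{thm:coh}, (a). As $\HH_0^{2n}=0$, the space $\HH^*_0$ is orthogonal to $I^*$. For reasons of dimension, it is the whole orthogonal complement. This proves (c) and completes the proof of Theorem \ref{thm:main}. \qed

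\begin{thebibliography}{GHM}

\bibitem[AZ]{AZ} J.~Ayoub and S.~Zucker, \emph{Relative Artin motives and the reductive Borel-Serre compactification of a locally symmetric variety}, Invent. Math. 188 (2012); arXiv:1002.2771.

\bibitem[BFG]{BFG} D.~Blasius, J.~Franke and F.~Grunewald, \emph{Cohomology of $S$-arithmetic subgroups in the number field case}, Invent. Math. 116 (1994).

\bibitem[BW]{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[CG]{CG} U.~Choudhury and M.~Gallauer, \emph{An isomorphism of motivic Galois groups}, Adv. Math. 313 (2017).

\bibitem[EH]{EH} H.~Esnault and M.~Harris, \emph{Chern classes of automorphic vector bundles}, arXiv:1701.09073.

\bibitem[GKS]{GKS} V.~Gol'dshtein, V.~Kuz'minov and I.~Shvedov, \emph{A property of de Rham regularization operators}, Siberian Math. J. 25 (1984).

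\bibitem[GHM]{GHM} M.~Goresky, G.~Harder and R.~MacPherson, \emph{Weighted cohomology}, Invent. Math. 116 (1994).

\bibitem[GP]{GP} M.~Goresky and W.~Pardon, \emph{Chern classes of automorphic vector bundles}, Invent. Math. 147 (2002).

\bibitem[Gr]{Gr} B.~Gross, \emph{On the Satake isomorphism}, in: Galois representations in arithmetic algebraic geometry, Cambridge Univ. Press, 1998.

\bibitem[Hi]{Hi} F.~Hirzebruch, \emph{Chern numbers of algebraic surfaces: an example}, Math. Ann. 266 (1984).

\bibitem[Ho]{Ho} R.-P.~Holzapfel, \emph{Chern numbers of algebraic surfaces: Hirzebruch's examples are Picard modular surfaces}, Math. Nachr. 126 (1986).

\bibitem[HM]{HM} R.~Howe and C.~Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. 32 (1979).

\bibitem[Lo1]{Lo1} E.~Looijenga, \emph{$L^2$-cohomology of locally symmetric varieties}, Compositio Math. 67 (1988).

\bibitem[Lo2]{Lo2} E.~Looijenga, \emph{Goresky-Pardon lifts of Chern classes and associated Tate extensions}, arXiv:1510.04103.

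\bibitem[Mu]{Mu} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. 42 (1977).

\bibitem[Na1]{Na1} A.~Nair, \emph{Weighted cohomology of arithmetic groups}, Ann. of Math. 150 (1999).

\bibitem[Na2]{Na2} A.~Nair, \emph{Chern classes of automorphic vector bundles and the reductive Borel-Serre compactification}, preprint.

\bibitem[NV]{NV} A.~Nair and V.~Vaish, \emph{Weightless cohomology of algebraic varieties}, J. Algebra 424 (2015).

\bibitem[Ni]{Ni} M.~Ni, \emph{Weighted cohomology, Hodge theory and intersection cohomology of Shimura varieties}, arXiv:2603.24464.

\bibitem[Wi]{Wi} J.~Wildeshaus, \emph{On the interior motive of certain Shimura varieties: the case of Picard surfaces}, Manuscripta Math. 148 (2015); arXiv:1411.5930.

\bibitem[Zu]{Zu} S.~Zucker, \emph{On the reductive Borel-Serre compactification: $L^p$-cohomology of arithmetic groups (for large $p$)}, Amer. J. Math. 123 (2001); arXiv:0704.1335.

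\end{thebibliography}

\end{document}
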